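\documentclass{article}

\title{A short proof of Gorodetsky's $q$-supercongruences, with an application to a supercongruence of Almkvist and Zudilin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ord}{\operatorname{ord}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Gorodetsky showed that $q$-analogues of the binomial coefficients, the Ap\'{e}ry numbers and the Almkvist--Zudilin sequence $(\zeta)$ satisfy the $q$-Gauss congruences of order $3$, and deduced supercongruences modulo $p^{3k}$. We give a short, self-contained proof of both statements. One first-order expansion at a root of unity handles all three sequences, and the passage to integers consists of taking the second difference of a quadratic polynomial.
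\end{abstract}

\section{Introduction}
The Gauss congruences for an integer sequence $\{a_n\}_{n\ge1}$ say that $n$ divides $\sum_{d\mid n}\mu(d)a_{n/d}$ for every $n$, with $\mu$ the M\"obius function. Some sequences obey the stronger congruences
\begin{equation}\label{eq:super}
a_{mp^k}\equiv a_{mp^{k-1}} \bmod p^{3k}\qquad (m,k\ge1,\ p\ge5 \text{ prime}).
\end{equation}
Gorodetsky \cite{Gor19} approached \eqref{eq:super} through the following notion, in which $[n]_q=1+q+\dots+q^{n-1}$.

\begin{definition}\label{def:order}
Polynomials $\{a_n(q)\}_{n\ge1}\subseteq\mathbb{Z}[q]$ satisfy the \emph{$q$-Gauss congruences of order $r$} when two conditions hold for every $n\ge1$. First,
\begin{equation}\label{eq:qgauss}
\sum_{d\mid n}\mu(d)a_{n/d}(q^d)\equiv0\bmod [n]_q.
\end{equation}
Second, for $1\le j<r$, the value $\omega^ja_n^{(j)}(\omega)$ at an $n$-th root of unity $\omega$ is determined by the order of $\omega$.
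\end{definition}

The purpose of this paper is to simplify the proof of the supercongruence theorem of \cite{Gor19}. The results of that paper on cyclic sieving are independent of this theorem, and we do not discuss them.

\subsection{Notation}
The group of $n$-th roots of unity is $\mu_n$, with generator $\omega_n=e^{2\pi i/n}$. We write $\ord(\omega)$ for the order of $\omega$, $\Phi_n$ for the $n$-th cyclotomic polynomial, and $\theta=q\frac{d}{dq}$. The $q$-binomial coefficients are the polynomials
\begin{equation*}
\qb{N}{K}_q=\qb{N}{N-K}_q=\prod_{j=1}^{N-K}\frac{1-q^{K+j}}{1-q^j}\qquad(0\le K\le N),
\end{equation*}
and they are $0$ for other $K$. The one identity we need for them is the $q$-Vandermonde identity \cite[Thm.~4]{Str11},
\begin{equation}\label{eq:vandermonde}
\qb{N+M}{K}_q=\sum_{i=0}^{M}q^{i(N-K+i)}\qb{N}{N-K+i}_q\qb{M}{i}_q,
\end{equation}
whose case $M=1$ is the $q$-Pascal rule. Results of \cite{Gor19} are numbered as in the arXiv version.

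\subsection{Main results}
Fix integers $a\ge b\ge1$ and two quadratic forms with integer coefficients,
\begin{equation*}
\alpha(n,k)=k^2+Ank+Bn^2,\qquad \beta(n,k,\ell)=k^2+\ell^2+A'n^2+B'nk+C'n\ell+D'k\ell,
\end{equation*}
both non-negative on non-negative integers. Define
\begin{align*}
f_n(q)&=\qb{an}{bn}_q,\qquad\qquad g_n(q)=\sum_{k\ge0}q^{\alpha(n,k)}\qb{n}{k}_q^2\qb{n+k}{n}_q^2,\\
h_n(q)&=\sum_{k,\ell\ge0}q^{\beta(n,k,\ell)}\qb{n}{k}_q^2\qb{n}{\ell}_q\qb{k}{\ell}_q\qb{k+\ell}{n}_q.
\end{align*}

\begin{thm}[{\cite[Thm.~1.3]{Gor19}}]\label{thm:main}
Each of $\{f_n(q)\}$, $\{g_n(q)\}$ and $\{h_n(q)\}$ satisfies the $q$-Gauss congruences of order $3$.
\end{thm}

\begin{cor}[{\cite[Cor.~1.4]{Gor19}}]\label{cor:main}
Each of $\{f_n(1)\}$, $\{g_n(1)\}$ and $\{h_n(1)\}$ satisfies \eqref{eq:super}.
\end{cor}

For binomial coefficients the corollary goes back to Ljunggren and Jacobsthal \cite{BSF52}, and for the Ap\'{e}ry numbers $g_n(1)$ to Beukers \cite{Beu85} and Coster \cite{Cos88}. The numbers $h_n(1)=3,27,309,\dots$ form the sequence $(\zeta)$ of Almkvist and Zudilin \cite{AZ06}. Their supercongruence was a conjecture until \cite{Gor19}, which is still the source given for it in \cite{AO24} and \cite[\S1.3]{PM26}.

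The proof in \cite{Gor19} has two long parts. In \S8 there, two derivatives of $q$-binomial coefficients at roots of unity are extracted from a generating function, and the sums $g_n$ and $h_n$ are then differentiated twice, term by term. In \S7, integer congruences are obtained by constructing the base-$[n]_q$ expansion of a polynomial recursively, with inductive control of the degrees of the digits and of their values at $1$. For related sequences there are also direct $p$-adic proofs \cite{OSS16,AO24}. These take Jacobsthal's congruence as an input, and need a further induction over powers of $p$.

The proof below uses none of these steps. It occupies \S\ref{sec:criterion} and \S\ref{sec:examples}. In \S\ref{sec:explicit}, which is not needed for Theorem~\ref{thm:main} or Corollary~\ref{cor:main}, we also recover the explicit derivatives and the remainders modulo $[n]_q^3$ of \cite[Thms.~2.6--2.8]{Gor19}.

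\section{Methods}
\subsection{A general criterion}
The following statement about a single polynomial takes us from roots of unity to integers.

\begin{proposition}\label{prop:criterion}
Let $F\in\mathbb{Z}[q]$ and $n,r\ge1$, where every prime factor of $n$ exceeds $r$. Suppose that for $0\le j<r$ the value $\omega^jF^{(j)}(\omega)$ at $\omega\in\mu_n$ is determined by $\ord(\omega)$. Then
\begin{equation*}
\sum_{d\mid n}\mu(d)F(\omega_d)\in n^r\mathbb{Z}.
\end{equation*}
\end{proposition}

This is a form of the integer congruence in \cite[Thm.~2.4]{Gor19}, and our contribution is its proof by finite differences. The case $r=1$ is familiar from the counting of orbits in cyclic sieving \cite{RSW04}.

\subsection{$q$-supercongruences}
Theorem~\ref{thm:main} will be read off from the next congruence.

\begin{thm}\label{thm:cyclo}
Let $a_n(q)$ be one of $f_n(q)$, $g_n(q)$, $h_n(q)$. For all $n,d\ge1$ we have, in $\mathbb{Q}[q]$,
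\begin{equation}\label{eq:cyclo}
a_{dn}(q)\equiv a_n(q^{d^2})-\rho_n\frac{d^2-1}{24}(1-q^d)^2\bmod\Phi_d(q)^3,
\end{equation}
where $\rho_n$ equals, respectively,
\begin{equation*}
b(a-b)n^2f_n(1),\qquad 2n^2g_n(1),\qquad \sum_{k,\ell\ge0}\binom{n}{k}^2\binom{n}{\ell}\binom{k}{\ell}\binom{k+\ell}{n}\bigl(n^2+k(n-\ell)\bigr).
\end{equation*}
\end{thm}

For $f_n$ and $g_n$ this is due to Straub \cite[Thm.~2.2, Cor.~1.1, Thm.~4.1]{Str19}. For $h_n$ and $\gcd(d,6)=1$ it appears in \cite[\S8.6]{Gor19}. There it is deduced from the derivative formulas, and it is used to reach the modulus $p^3$ only. We argue in the opposite direction. The right-hand side of \eqref{eq:cyclo} is a polynomial in $q^d$, so it does not distinguish between roots of unity of order $d$. This is what Definition~\ref{def:order} asks for, and no derivative has to be evaluated.

The proof of \eqref{eq:cyclo} owes its plan to Straub's treatment of $g_n$ \cite[\S4]{Str19}, which follows Gessel \cite{Ges82} in splitting a sum by residue classes. In particular, Lemma~\ref{lem:main} repackages \cite[Prop.~4.2]{Str19} and the use made of it there. We observe that the same lemma settles the double sum $h_n$, and that it also yields the binomial case. The use of \eqref{eq:vandermonde} for that case comes from Clark \cite{Cla95} and Straub \cite{Str11}, and Ning \cite{Nin13} gave an inductive proof for prime $d$. Straub's argument also relies on a $q$-Wolstenholme congruence modulo $\Phi_d^2$, which goes back to Shi and Pan \cite{SP07}. Ours does not need it.

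\section{Proof of Proposition~\ref{prop:criterion}}\label{sec:criterion}
Let $H=\sum_j b_jq^j$ be a polynomial whose value at $\omega\in\mu_n$ is determined by $\ord(\omega)$, and let $u$ be coprime to $n$. For $d\mid n$, the map $\omega\mapsto\omega^{-u}$ permutes the roots of unity of order $d$, and these add up to $\mu(d)$. Hence
\begin{equation}\label{eq:filter}
\sum_{d\mid n}\mu(d)H(\omega_d)=\sum_{\omega\in\mu_n}\omega^{-u}H(\omega)=n\sum_{j\equiv u\bmod n}b_j.
\end{equation}
Taking $H=F$ shows that $S=\sum_{d\mid n}\mu(d)F(\omega_d)$ is an integer. Now consider
\begin{equation*}
P(u)=\sum_{d\mid n}\mu(d)\bigl((u-\theta)^{r-1}F\bigr)(\omega_d).
\end{equation*}
This is a polynomial in $u$ of degree at most $r-1$, and its coefficient of $u^{r-1}$ is $S$. Write $F=\sum_jc_jq^j$. The polynomial $(u-\theta)^{r-1}F=\sum_jc_j(u-j)^{r-1}q^j$ is a linear combination of the $q^iF^{(i)}$ with $i<r$, so it may be taken as $H$. For $u$ coprime to $n$ we get
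\begin{equation*}
P(u)=n\sum_{j\equiv u\bmod n}c_j(u-j)^{r-1}\in n^r\mathbb{Z}.
\end{equation*}
This applies to $u=1,\dots,r$. The $(r-1)$-th difference of these $r$ values is $(r-1)!\,S$; for example, $2S=P(1)-2P(2)+P(3)$ when $r=3$. Since $(r-1)!$ is coprime to $n$, we conclude that $n^r\mid S$. \qed

\section{Examples}\label{sec:examples}
\subsection{An auxiliary lemma}
In this subsection and the next, $\omega$ is a fixed root of unity of order $d$, and
\begin{equation*}
x=1-q^d,\qquad Q=q^{d^2},\qquad \varepsilon=-\frac{d^2-1}{24}x^2.
\end{equation*}
The polynomial $x$ has a simple zero at $\omega$. By $O(x^s)$ we mean a rational function of $q$ vanishing to order at least $s$ at $\omega$.

\begin{lem}\label{lem:main}
Let $N,K,N',K'$ be non-negative integers.
\begin{enumerate}
\item For $0\le i<d$ we have $\qb{dN+i}{dK}_\omega=\binom NK$.
\item For $0<i<d$ we have
\begin{equation*}
\qb{dN}{dK+i}_q=(N-K)\binom NK\frac{(-1)^{i-1}\omega^{-\binom i2}}{1-\omega^i}\,x+O(x^2).
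\end{equation*}
\item If $w_1,\dots,w_{d-1}$ are polynomials with $w_i(\omega)=w\,\omega^{i^2}$ for a constant $w$, then
\begin{equation}\label{eq:pair}
\sum_{i=1}^{d-1}w_i(q)\qb{dN}{dK+i}_q\qb{dN'}{dK'+i}_q=2w(N-K)(N'-K')\binom NK\binom{N'}{K'}\varepsilon+O(x^3).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
In the first part both sides vanish if $K>N$. Otherwise let $q\to\omega$ in
\begin{equation*}
\qb{dN+i}{dK}_q=\prod_{j=1}^{d(N-K)+i}\frac{1-q^{dK+j}}{1-q^j}.
\end{equation*}
A factor with $d\nmid j$ tends to $1$, and the factor with $j=dc$ tends to $(K+c)/c$, where $1\le c\le N-K$. The product of these limits is $\binom NK$.

The second part is trivial if $K\ge N$. Otherwise
\begin{equation*}
\qb{dN}{dK+i}_q=\qb{dN}{dK}_q\,\frac{1-q^{d(N-K)}}{1-q^{dK+i}}\prod_{j=1}^{i-1}\frac{1-q^{d(N-K)-j}}{1-q^{dK+j}}.
\end{equation*}
Here $1-q^{d(N-K)}=(N-K)x+O(x^2)$, and the $j$-th factor of the product equals $-\omega^{-j}$ at $\omega$. Together with the first part, this gives the claim.

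By the second part, the left-hand side of \eqref{eq:pair} is
\begin{equation*}
w(N-K)(N'-K')\binom NK\binom{N'}{K'}x^2\sum_{i=1}^{d-1}\frac{\omega^i}{(1-\omega^i)^2}+O(x^3).
\end{equation*}
The last sum has the classical value $-(d^2-1)/12$. Indeed, $\phi(z)=z/(1-z)^2=\sum_j jz^j$ satisfies $\sum_{i=1}^{d-1}\phi(\omega^iz)=d^2\phi(z^d)-\phi(z)$, and we may let $z\to1$ using $\phi(e^t)=t^{-2}-\frac1{12}+O(t^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cyclo}}
Since $\omega$ is an arbitrary root of $\Phi_d$, it is enough to show that $a_{dn}(q)=a_n(Q)+\rho_n\varepsilon+O(x^3)$.

\paragraph{Binomial coefficients.}
We prove by induction on $N$ that, for all $K\ge0$,
\begin{equation}\label{eq:binom}
\qb{dN}{dK}_q=\qb NK_Q+K(N-K)\binom NK\varepsilon+O(x^3).
\end{equation}
The cases $K=0$ and $K\ge N$ are trivial, and they cover $N=0$. To pass from $N$ to $N+1$, let $1\le K\le N$. Separating the terms $i=0$ and $i=d$ in \eqref{eq:vandermonde} gives
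\begin{equation*}
\qb{dN+d}{dK}_q=\qb{dN}{dK}_q+Q^{N-K+1}\qb{dN}{d(K-1)}_q+\sum_{i=1}^{d-1}q^{i(d(N-K)+i)}\qb{dN}{d(N-K)+i}_q\qb di_q.
\end{equation*}
Apply the induction hypothesis to the first two terms, and \eqref{eq:pair} with $w=1$ to the sum. The main terms add up to $\qb{N+1}{K}_Q$ by the $q$-Pascal rule. As $Q=1+O(x)$, the coefficient of $\varepsilon$ is
\begin{equation*}
K(N-K)\binom NK+(K-1)(N-K+1)\binom N{K-1}+2K\binom NK=K(N+1)\binom NK.
\end{equation*}
This equals $K(N+1-K)\binom{N+1}K$, which completes the induction. The choice $(N,K)=(an,bn)$ gives the theorem for $f_n$.

For use in products, we rewrite \eqref{eq:binom} as
\begin{equation}\label{eq:mult}
\qb{dN}{dK}_q=\qb NK_Q\bigl(1+K(N-K)\varepsilon\bigr)+O(x^3).
\end{equation}
When such expressions are multiplied, the numbers $K(N-K)$ add up, because $\varepsilon^2=O(x^4)$.

\paragraph{Ap\'{e}ry numbers.}
Fix $k\ge0$ and let $T(q)$ be the $k$-th summand of $g_n(q)$. We add the summands of $g_{dn}(q)$ with indices $dk+i$, $0\le i<d$, working modulo $O(x^3)$. By \eqref{eq:mult} and $\alpha(dn,dk)=d^2\alpha(n,k)$, the term $i=0$ is
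\begin{equation*}
T(Q)+\bigl(2k(n-k)+2nk\bigr)T(1)\varepsilon.
\end{equation*}
The other terms form the sum \eqref{eq:pair} with $w_i=q^{\alpha(dn,dk+i)}\qb{d(n+k)+i}{dn}_q^2$. Since $\alpha(dn,dk+i)\equiv i^2\bmod d$, the first part of Lemma~\ref{lem:main} gives $w=\binom{n+k}{n}^2$, so these terms contribute $2(n-k)^2T(1)\varepsilon$. The total is $T(Q)+2n^2T(1)\varepsilon$, and we sum over $k$.

\paragraph{The sequence $(\zeta)$.}
Fix $k,\ell\ge0$ and let $T(q)$ be the corresponding summand of $h_n(q)$, possibly zero. We add the summands of $h_{dn}(q)$ with indices $(dk+i,d\ell+j)$, $0\le i,j<d$, again modulo $O(x^3)$.
\begin{itemize}
\item By \eqref{eq:mult} and the homogeneity of $\beta$, the term $i=j=0$ is
\begin{equation*}
T(Q)+\bigl(2k(n-k)+\ell(n-\ell)+\ell(k-\ell)+n(k+\ell-n)\bigr)T(1)\varepsilon.
\end{equation*}
\item A term with $i>0=j$ is $\qb{dn}{dk+i}_q^2$ times a polynomial whose value at $\omega$ is $\omega^{i^2}\binom n\ell\binom k\ell\binom{k+\ell}n$. By \eqref{eq:pair}, these terms contribute $2(n-k)^2T(1)\varepsilon$.
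\item A term with $j>0=i$ is $\qb{dn}{d\ell+j}_q\qb{dk}{d\ell+j}_q$ times a polynomial whose value at $\omega$ is $\omega^{j^2}\binom nk^2\binom{k+\ell}n$. By \eqref{eq:pair}, these terms contribute $2(n-\ell)(k-\ell)T(1)\varepsilon$.
\item A term with $i,j>0$ is divisible by $\qb{dn}{dk+i}_q^2\qb{dn}{d\ell+j}_q$, which is $O(x^3)$ by the second part of Lemma~\ref{lem:main}.
\end{itemize}
The total is $T(Q)+\bigl(n^2+k(n-\ell)\bigr)T(1)\varepsilon$, and we sum over $k$ and $\ell$. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
Let $a_n(q)$ be one of the three sequences, and let $\omega\in\mu_n$ have order $d$. By Theorem~\ref{thm:cyclo}, $a_n(q)\equiv R(q^d)\bmod(q-\omega)^3$, where the polynomial $R$ depends only on $n$ and $d$, and $R(1)=a_{n/d}(1)$. The operator $F\mapsto q^jF^{(j)}$ multiplies each monomial by a constant, so it takes $R(q^d)$ to another polynomial in $q^d$. Since $\omega^d=1$, the value $\omega^ja_n^{(j)}(\omega)$ is determined by $d$ for $j\le2$. For $j=0$ we get
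\begin{equation}\label{eq:value}
a_n(\omega)=a_{n/\ord(\omega)}(1).
\end{equation}

It remains to see that $\sum_{e\mid n}\mu(e)a_{n/e}(\omega^e)=0$ for $\omega\in\mu_n\setminus\{1\}$, which is \eqref{eq:qgauss}. Choose a prime $p\mid\ord(\omega)$, and split the squarefree divisors of $n$ into pairs $\{e,pe\}$ with $p\nmid e$. We have $\ord(\omega^{pe})=\ord(\omega^e)/p$, so \eqref{eq:value} gives $a_{n/e}(\omega^e)=a_{n/(pe)}(\omega^{pe})$, and each pair cancels. This proves Theorem~\ref{thm:main}.

For the corollary, apply Proposition~\ref{prop:criterion} with $F=a_{mp^k}$, $n=p^k$ and $r=3$. It says that $p^{3k}$ divides $F(1)-F(\omega_p)$, which is $a_{mp^k}(1)-a_{mp^{k-1}}(1)$ by \eqref{eq:value}. \qed

\section{Explicit forms}\label{sec:explicit}
\subsection{Derivatives at roots of unity}
Each non-zero summand of $a_n(q)$ has the shape $T(q)=q^c\prod_\nu\qb{N_\nu}{K_\nu}_q$. Inserting $\log\frac{e^z-1}{z}=\frac z2+\frac{z^2}{24}+O(z^3)$ in the product defining $\qb NK_q$, we find $T(e^t)=T(1)\exp\bigl(L_Tt+V_Tt^2/2+O(t^3)\bigr)$, with
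\begin{equation*}
L_T=c+\frac12\sum_\nu K_\nu(N_\nu-K_\nu),\qquad V_T=\frac1{12}\sum_\nu K_\nu(N_\nu-K_\nu)(N_\nu+1).
\end{equation*}
Apply $\theta$ and $\theta^2-\theta$ to \eqref{eq:cyclo}. For $\omega$ of order $d$, the result is
\begin{equation}\label{eq:derivs}
\begin{split}
\omega a_{dn}'(\omega)&=d^2\sum_TT(1)L_T,\\
\omega^2a_{dn}''(\omega)&=\sum_TT(1)\bigl(d^4(L_T^2+V_T)-d^2L_T\bigr)-\frac{d^4-d^2}{12}\rho_n.
\end{split}
\end{equation}
Written out, these are the derivative formulas of \cite[Thms.~2.6--2.8]{Gor19}. (The first derivative in Theorem~2.6 there is printed with a superfluous factor $\ord(\omega)^2$; our value agrees with \cite[Cor.~8.2]{Gor19}.)

\subsection{Remainders modulo $[n]_q^r$}
The digits that are defined recursively in \cite[Thm.~2.4]{Gor19} have a closed form, which comes from Taylor's formula. Let $F$, $n$, $r$ be as in Proposition~\ref{prop:criterion}, with $n\ge2$. For $0\le j<r$ put
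\begin{equation*}
M_j(u)=\frac1n\sum_{\omega\in\mu_n}\omega^{-u}(\theta^jF)(\omega),\qquad G_j(q)=\sum_{u=0}^{n-1}\bigl(M_j(u)-M_j(1)\bigr)q^u,
\end{equation*}
and define polynomials $E_i(q)$ by the following identity of power series in $t$:
\begin{equation}\label{eq:digits}
\sum_{j=0}^{r-1}\frac{t^j}{j!}G_j(qe^{-t})=\sum_{i\ge0}E_i(q)(e^{nt}-1)^i.
\end{equation}

\begin{proposition}\label{prop:digits}
For $i<r$, the polynomial $(q-1)^iE_i(q)$ has integer coefficients and degree less than $n-1$, and
\begin{equation*}
F(q)\equiv\sum_{i=0}^{r-1}(q-1)^iE_i(q)\,[n]_q^i\bmod[n]_q^r.
\end{equation*}
\end{proposition}

\begin{proof}
By Fourier inversion, $G_j(\omega)=(\theta^jF)(\omega)$ for $\omega\in\mu_n\setminus\{1\}$. Substitute $q=\omega e^t$ in \eqref{eq:digits}. The left-hand side becomes $F(\omega e^t)+O(t^r)$, and $e^{nt}-1$ becomes $(q-1)[n]_q$. This proves the congruence.

By \eqref{eq:filter}, $M_j(u)=M_j(1)$ whenever $u$ is coprime to $n$, in particular for $n-r\le u<n$. So every $G_j$, and hence every $E_i$, has degree less than $n-r$. It follows that the $(q-1)^iE_i$ with $i<r$ have degree less than $n-1$, and are the first $r$ digits of $F$ in base $[n]_q$. They are integral because $[n]_q$ is monic.
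\end{proof}

For $r=3$, expanding \eqref{eq:digits} gives
\begin{equation*}
E_0=G_0,\qquad E_1=\frac{G_1-\theta G_0}{n},\qquad E_2=\frac{G_2-2\theta G_1+\theta^2G_0}{2n^2}-\frac{E_1}{2}.
\end{equation*}
If $F=a_{mn}$ with $\gcd(n,6)=1$, the $G_j$ are known from \eqref{eq:value} and \eqref{eq:derivs}. We obtain the congruences modulo $[n]_q^3$ of \cite[Cor.~2.5 and Thms.~2.6--2.8]{Gor19}.

\end{document}
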